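\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator{\move}{move}
\DeclareMathOperator{\hold}{hold}
\DeclareMathOperator{\acq}{acq}
\DontPrintSemicolon
\SetAlFnt{\small}
\SetAlgoCaptionSeparator{.}

\title{Matroid Caching is as Easy as Paging}
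\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized $O(\log k)$-competitive algorithm for caching under an arbitrary matroid constraint of rank $k$. This matches the lower bound for ordinary paging and closes the gap left by the $O(\log^2 k)$ guarantee of Buchbinder, Chen, and Naor. In particular, it determines the competitive ratio of restricted caching up to a constant factor. The algorithm runs in polynomial time given an independence oracle.

We also settle online Multistage Matroid Maintenance with unit acquisition costs, in which a basis must be maintained under changing costs. For a matroid of rank $r$ on $n>r$ elements we obtain the optimal ratio $O(\log(n-r+1))$, improving on the $O(\log n\log r)$ guarantee of Gupta, Talwar, and Wieder. The logarithm multiplies only the acquisition cost of the benchmark, while its holding cost is matched up to a factor arbitrarily close to one. Both results come from maintaining, for every set of pages in use, an upper bound on the expected rank of its intersection with a random basis. This resembles the dimension invariant recently introduced for the Matroid Secretary Problem.
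\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The \emph{Matroid Caching Problem}, introduced by Buchbinder, Chen, and Naor~\cite{BCN}, extends paging to caches in which pages are not interchangeable. We are given a matroid $M$ of rank $k$ on a finite set $E$ of pages, and a set of pages fits in the cache when it is independent. The cache starts as $C_0=\emptyset$. Requests $p_1,p_2,\dots$, none of them a loop, arrive online. After seeing $p_t$, the algorithm chooses an independent set $C_t\ni p_t$ and pays $|C_t\setminus C_{t-1}|$. Let $\ALG$ be its total cost and let $\OPT$ be the least cost of serving the same requests offline. A randomized algorithm is \emph{$c$-competitive} if
\[
\E[\ALG]\le c\cdot\OPT+\beta
\quad\text{for every request sequence fixed in advance,}
\]
where $\beta$ does not depend on the sequence.

Uniform matroids give ordinary paging, for which the optimal ratio is the harmonic number $1+\frac12+\dots+\frac1k$~\cite{Fiat,McGeochSleator}. Transversal matroids give \emph{restricted caching}, in which each page may occupy only some of the $k$ slots and cached pages may be rearranged for free. For both transversal and general matroids, the best upper bound in terms of $k$ has been, to our knowledge, the $O(\log^2 k)$ of~\cite{BCN}. We show that the paging bound is the right one.

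\begin{theorem}\label{thm:main}
For every matroid of rank $k\ge2$, there is a randomized online algorithm for Matroid Caching with
\[
\E[\ALG]\le O(\log k)\cdot(\OPT+k).
\]
Given an independence oracle, it serves the $t$-th request in time polynomial in $|E|$ and $\log t$.
\end{theorem}

The second logarithm in earlier work comes from rounding. A fractional solution within $O(\log k)$ of the optimum can be maintained online. In paging this is enough, since any cached page can make room for any other. In a matroid, a requested page can only replace a page on the circuit it closes, so a small change in the marginals may require a long sequence of exchanges. Rounding pages independently avoids such exchanges, but to be feasible it must inflate the eviction probabilities by a logarithmic factor.

Our approach resembles the \emph{dimension invariant} of B\'erczi, Dughmi, Livanos, Soto, and Verdugo~\cite{BDLSV}. Their secretary algorithm keeps track of the distribution of its own state and bounds the expected dimension of the intersection of that state with every subspace. These bounds leave room for whichever element comes next. We impose a bound of the same kind on a random basis $B$. For every set $F$ of pages in use, we require
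\[
\E[\rk(B\cap F)]\le \rk(F)-\eps\,\bigl(|F|-\rk(F)\bigr).
\]
Thus every dependent set must leave some of its rank unused, in proportion to how far it is from being independent. We call this the \emph{rank invariant}.

To maintain the invariant, we give each page a score, perturb the scores with independent noise, and let $B$ be the greedy basis. A request raises one score. A set that violates the invariant has all its scores lowered. A short accounting argument shows that the competitive ratio is proportional to the largest score we allow. The main step is to prove that a score of $O(\log k)$ already keeps a page in $B$ with probability close to one. For this we apply the invariant to a \emph{random} set, namely the union of the circuits among pages of high perturbed score. This is why we need a bound for every set. The two logarithms of the earlier approach are thereby replaced by a single one, the range of the scores.

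The same algorithm handles a more general model. In Multistage Matroid Maintenance~\cite{GTW}, one keeps a basis of a matroid of rank $r$ on $n$ elements, pays a time-varying holding cost for its elements, and pays one for each element acquired. We obtain the optimal ratio $O(\log(n-r+1))$, together with a finer bound that separates the two costs (Theorem~\ref{thm:mmm}).

Sections~\ref{sec:algorithm} and~\ref{sec:saturation} give the algorithm and its competitive analysis. Section~\ref{sec:efficient} makes it efficient, and Section~\ref{sec:mmm} treats the multistage model.

\subsection{Related Work}
\label{sec:related}

Competitive paging goes back to Sleator and Tarjan~\cite{SleatorTarjan}. Fiat et al.~\cite{Fiat} proved the harmonic lower bound for randomized algorithms, already with $k+1$ pages, and McGeoch and Sleator~\cite{McGeochSleator} matched it. Restricted caches were studied by Brehob, Enbody, Torng, and Wagner~\cite{Brehob}, and the special case of companion caches by Mendel and Seiden~\cite{MendelSeiden}.

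The closest earlier result is that of Buchbinder, Chen, and Naor~\cite{BCN}. Their ratio is $O(\min\{d,\log k\}\cdot\log c)$, where $c\le k+1$ is the size of a largest circuit and $d$ is the diameter of an auxiliary graph. This is $O(\log^2k)$ in general. It can be smaller than our bound on matroids with only short circuits, and they obtain the optimal order for companion caches.

\paragraph{Multistage optimization.}
Gupta, Talwar, and Wieder~\cite{GTW} introduced Multistage Matroid Maintenance and gave an $O(\log n\log r)$-competitive algorithm for unit acquisition costs. For nonuniform acquisition costs, they showed that efficient algorithms cannot avoid this product under a standard complexity assumption. That hardness does not cover unit costs. Fractional algorithms for matroid constraints were developed by Buchbinder, Chen, Naor, and Shamir~\cite{BCNS}. For ordinary paging, guarantees that separate per-request penalties from fetching costs are due to Blum, Burch, and Kalai~\cite{BBK}.

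\paragraph{The dimension invariant.}
The invariant of~\cite{BDLSV} was found independently by Abdi, Banihashem, Hajiaghayi, and Mittal~\cite{ABHM}. Like these papers, we maintain, over the algorithm's own randomness, an exponentially large supermodular family of expected-rank bounds. There are two differences. They intersect spans, which requires a linear representation. We intersect sets of elements, which makes sense in every matroid. Also, they use supermodularity to uncross a dual solution and prove that the next step exists. Our next step exists by descent, and supermodularity is what allows us to compute it.

\paragraph{Scores and perturbations.}
Raising the credit of a requested page and lowering the credits of its competitors is the mechanism of Young's Landlord algorithm~\cite{Young}. Optimizing against exponentially perturbed scores in order to change solutions rarely is due to Kalai and Vempala~\cite{KalaiVempala}. Using the expected perturbed optimum as a potential is standard in online learning~\cite{Abernethy}. The decay estimate in Section~\ref{sec:saturation} is related to Karger's analysis of random sampling in matroids~\cite{Karger}. In that analysis a logarithmic sampling density produces a basis. Here the logarithm appears as a range of scores.

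\section{The Rank-Invariant Algorithm}
\label{sec:algorithm}

Let $n=|E|$. We assume $n>k\ge1$, since for $n=k$ all pages fit in the cache. We allow $M$ to have loops, as this is needed in Section~\ref{sec:mmm}. We write $\rk$ and $\cl$ for rank and closure, and $\nul(F)=|F|-\rk(F)$ for the \emph{nullity} of $F$. For a vector $x$, we write $x(F)=\sum_{e\in F}x_e$.

Both of our theorems follow from a guarantee in the following \emph{penalty model}. The algorithm holds a basis $A_{t-1}$ when $p_t$ is requested, and pays one if $p_t\notin A_{t-1}$. It then moves to a basis $A_t$ and pays $|A_t\setminus A_{t-1}|$. The first basis $A_0$ is free. We compare with an arbitrary sequence of bases $O=(O_0,\dots,O_T)$, for which we put
\[
\miss(O)=|\{t\ge1: p_t\notin O_t\}|,
\qquad
\move(O)=\sum_{t=1}^T|O_t\setminus O_{t-1}|.
\]
Fix $\eps\in(0,1/10]$ and let $m=2k/\eps$. Let $H$ be the least multiple of $\eps$ with
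\begin{equation}\label{eq:H}
H\ge\frac2\eps\ln\frac{2m^2}{\eps}.
\end{equation}
Then $H=O(\eps^{-1}\log(k/\eps))$ and $H\ge\max\{4,\ln(1+k)\}$.

\subsection{The Rank Invariant}
\label{sec:invariant}

Before the first request, draw independent exponential random variables $(\xi_e)_{e\in E}$ of mean one. They are never redrawn. Given \emph{scores} $\theta\in\mathbb R^E$, the \emph{priority} of $e$ is $\pi_e=\theta_e-\xi_e$. Priorities are almost surely distinct. Let $B(\theta)$ be the basis obtained by running the greedy algorithm in order of decreasing priority, and define
\[
y_e(\theta)=\Prb[e\notin B(\theta)],
\qquad
y(\theta;F)=\sum_{e\in F}y_e(\theta).
\]
The algorithm keeps its scores in $\{0,\eps,2\eps,\dots,H\}$. The pages \emph{in use} and the \emph{saturated} pages are, respectively,
\[
U(\theta)=\{e:\theta_e>0\}
\qquad\text{and}\qquad
Z(\theta)=\{e:\theta_e=H\}.
\]
We say that $\theta$ satisfies the \emph{rank invariant} if
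\begin{equation}\label{eq:invariant}
\E[\rk(B(\theta)\cap F)]\le\rk(F)-\eps\nul(F)
\qquad\text{for every }F\subseteq U(\theta).
\end{equation}
Since $B(\theta)$ is independent, the left side equals $|F|-y(\theta;F)$. Hence \eqref{eq:invariant} is equivalent to
\begin{equation}\label{eq:invariant-y}
y(\theta;F)\ge(1+\eps)\nul(F)
\qquad\text{for every }F\subseteq U(\theta).
\end{equation}
Every basis omits at least $\nul(F)$ pages of $F$, so the content of the invariant is the factor $1+\eps$. Its purpose is the following lemma, which we prove in Section~\ref{sec:saturation}.

\begin{lemma}\label{lem:saturated}
Suppose that $\theta\in[0,H]^E$ satisfies the rank invariant and $|U(\theta)|\le m$. Then
\[
\E\,|Z(\theta)\setminus B(\theta)|\le\eps/m,
\]
and $Z(\theta)$ is independent.
\end{lemma}

We change scores in two ways. To \emph{raise} a page $p$ is to add $\eps$ to $\theta_p$. To \emph{lower} a set $F$ is to subtract $\eps$ from $\theta_e$ for every $e\in F$. We measure both operations with the potential
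\[
G(\theta)=\E\Bigl[\min_{B}\sum_{e\notin B}(\theta_e-\xi_e)\Bigr].
\]
The minimum is over all bases and is attained by $B(\theta)$. For fixed $\xi$ and $u\in\mathbb R^E$, the minimum at $\theta+su$ is a piecewise linear function of $s$. Its derivative is $u(E\setminus B(\theta+su))$ whenever the minimizer is unique, which for each $s$ holds almost surely. Integrating and taking expectations gives
\begin{equation}\label{eq:gradient}
G(\theta+u)-G(\theta)=\int_0^1\sum_{e\in E}u_e\,y_e(\theta+su)\,ds.
\end{equation}

\begin{lemma}\label{lem:moves}
If $\theta'$ is obtained from $\theta$ by raising $p$, then
\[
G(\theta')-G(\theta)\ge(1-e^{-\eps})\,y_p(\theta)
\qquad\text{and}\qquad
\E\,|B(\theta')\setminus B(\theta)|\le\eps\,y_p(\theta).
\]
If $\theta'$ is obtained from $\theta$ by lowering $F$, then both $G(\theta)-G(\theta')$ and $\E\,|B(\theta')\setminus B(\theta)|$ are at most $(e^\eps-1)\,y(\theta;F)$.
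\end{lemma}

\begin{proof}
A page is omitted by the greedy algorithm exactly when the pages of higher priority span it. For a page $a$, let
\[
\tau_a=\sup\bigl\{z\in\mathbb R: a\in\cl(\{f\ne a:\pi_f>z\})\bigr\}\in[-\infty,\infty].
\]
This threshold does not depend on $\theta_a$ or $\xi_a$, and it is nondecreasing in the other scores. Almost surely, $a\notin B(\theta)$ if and only if $\pi_a<\tau_a$. Therefore
\begin{equation}\label{eq:threshold}
y_a(\theta)=\E\bigl[\min\{1,\exp(\tau_a-\theta_a)\}\bigr].
\end{equation}

Consider raising $p$. By \eqref{eq:threshold}, $y_p(\theta+s\one_p)\ge e^{-s}y_p(\theta)$ for $s\ge0$. Integrating over $s\in[0,\eps]$ and using \eqref{eq:gradient} gives the bound on $G$. The page $p$ cannot leave the basis. No other page can enter it, because the other thresholds do not decrease. Hence the expected number of entering pages is $y_p(\theta)-y_p(\theta')\le(1-e^{-\eps})y_p(\theta)\le\eps y_p(\theta)$.

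Now consider lowering $F$. No threshold increases, so \eqref{eq:threshold} gives $y_a(\theta-s\one_F)\le e^sy_a(\theta)$ for $a\in F$ and $s\ge0$. Again \eqref{eq:gradient} gives the bound on $G$. A page outside $F$ cannot leave the basis. A page of $F$ cannot enter it, because the set of pages ahead of it only grows. The expected number of leaving pages is therefore $y(\theta';F)-y(\theta;F)\le(e^\eps-1)y(\theta;F)$. Equally many pages enter, since all bases have the same size.
\end{proof}

\subsection{The Restoration Step and the Algorithm}
\label{sec:restore}

After each request, we lower sets that violate or nearly violate the invariant until none remains. We describe this step in terms of an estimate of $y$, so that the same analysis will cover the efficient implementation.

Let $U=U(\theta)$. An \emph{estimate} is a vector $\hat y\in[0,1]^U$ computed without using $\xi$. It is \emph{accurate} if $\sum_{e\in U}|\hat y_e-y_e(\theta)|\le\eps/2$. The exact vector $y(\theta)$ depends only on $M$ and $\theta$, so its restriction to $U$ is an accurate estimate. Given $\hat y$, the \emph{violation} of a set $F\subseteq U$ is
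\begin{equation}\label{eq:violation}
g(F)=\Bigl(1+\frac{3\eps}2\Bigr)\nul(F)-\hat y(F).
\end{equation}

The basis we actually hold is a slight modification of $B(\theta)$. Let $A(\theta)$ be the result of the greedy algorithm when it scans first $Z(\theta)$ and then $B(\theta)$, each in a fixed order. This is a basis contained in $Z(\theta)\cup B(\theta)$, so
\begin{equation}\label{eq:AB}
|B(\theta)\setminus A(\theta)|=|A(\theta)\setminus B(\theta)|\le|Z(\theta)\setminus B(\theta)|.
\end{equation}
If $Z(\theta)$ is independent, then $Z(\theta)\subseteq A(\theta)$.

\begin{algorithm}[ht]
\caption{Caching with Penalties}
\label{alg:main}
Draw $(\xi_e)_{e\in E}$, set $\theta\gets0$, and hold $A(\theta)$\;
\ForEach{requested page $p$}{
  \lIf{$\theta_p<H$}{raise $p$}
  \textsc{Restore}$(\theta)$\;
  Move to $A(\theta)$\;
}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Restore}$(\theta)$}
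\label{alg:restore}
\While{true}{
  Compute a new estimate $\hat y$ on $U(\theta)$\;
  Let $F\subseteq U(\theta)$ maximize the violation \eqref{eq:violation}\;
  \lIf{$g(F)\le0$}{\KwRet}
  Lower $F$\;
}
\end{algorithm}

\begin{lemma}\label{lem:properties}
The scores in Algorithm~\ref{alg:main} stay in $\{0,\eps,\dots,H\}$ and do not depend on $\xi$. Moreover:
\begin{enumerate}
\item[(i)] At all times $|U(\theta)|\le m$. Every lowered set has nullity at least one, and every call to \textsc{Restore} performs at most $mH/\eps$ lowerings.
\item[(ii)] If $F$ is lowered using an accurate estimate, then $y(\theta;F)\le(1+2\eps)\nul(F)$ just before the lowering.
\item[(iii)] If \textsc{Restore} returns using an accurate estimate, then $\theta$ satisfies the rank invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Only unsaturated pages are raised and only pages in use are lowered. Neither decision uses $\xi$.

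If $g(F)>0$, then $\nul(F)\ge1$, because $\hat y\ge0$. When \textsc{Restore} returns, we have $g(U)\le0$, and so
\[
|U|\ge\hat y(U)\ge(1+\eps)(|U|-k).
\]
Thus $|U|\le k/\eps+k$. The next request adds at most one page to $U$, and lowering adds none. Since $k/\eps+k+1\le m$, the bound $|U|\le m$ always holds. Each lowering reduces $\theta(E)\le mH$ by at least $\eps$. This proves (i).

For an accurate estimate and a set $F$ with $\nul(F)\ge1$, we have $|\hat y(F)-y(\theta;F)|\le\frac\eps2\nul(F)$. This gives (ii), and it gives \eqref{eq:invariant-y} for such sets when \textsc{Restore} returns. For sets of nullity zero, \eqref{eq:invariant-y} is trivial. This proves (iii).
\end{proof}

\subsection{The \texorpdfstring{$O(\log k)$}{O(log k)} Guarantee}
\label{sec:guarantee}

Fix requests $p_1,\dots,p_T$ and a sequence of bases $O$. Condition on the estimates, so that the scores evolve deterministically and only $\xi$ is random. Let $\theta^T$ be the final score vector, and put
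\[
\rho=\min\{k,n-k\}\ge1,
\qquad
\Gamma=\miss(O)+\frac H\eps\bigl(\move(O)+\rho\bigr).
\]
Let $\Lambda$ be the sum of $\nul(F)$ over all lowerings. We first show that $\Gamma$ pays for both $\Lambda$ and the final potential.

\begin{lemma}\label{lem:benchmark}
We have $G(\theta^T)\ge G(0)$ and $\Lambda+\bigl(G(\theta^T)-G(0)\bigr)/\eps\le\Gamma$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:gradient}. For the second, follow the quantity $\theta(E\setminus O_t)$, which starts at zero. Replacing $O_{t-1}$ by $O_t$ increases it by at most $H|O_{t-1}\setminus O_t|=H|O_t\setminus O_{t-1}|$. Raising $p_t$ increases it by $\eps$ if $p_t\notin O_t$, and otherwise leaves it unchanged. Lowering $F$ decreases it by $\eps|F\setminus O_t|\ge\eps\nul(F)$, because $O_t$ is independent. Hence
\begin{equation}\label{eq:outside}
\eps\Lambda+\theta^T(E\setminus O_T)\le\eps\miss(O)+H\move(O).
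\end{equation}
It remains to prove
\begin{equation}\label{eq:final-potential}
G(\theta^T)-G(0)\le\theta^T(E\setminus O_T)+H\rho.
\end{equation}
By \eqref{eq:gradient} and $y_e\le1$, the left side is at most $\theta^T(E)\le\theta^T(E\setminus O_T)+Hk$.

Next, let $r=n-k$ and $a=\ln(n/r)$. Using $O_T$ in the definition of $G$ gives $G(\theta^T)\le\theta^T(E\setminus O_T)-r$. Every basis omits $r$ pages, so
\[
-G(0)=\E\bigl[\max_B\xi(E\setminus B)\bigr]
\le ra+\sum_{e\in E}\E\bigl[\max\{\xi_e-a,0\}\bigr]
=ra+n\exp(-a)=ra+r.
\]
Since $a\le\ln(1+k)\le H$, the left side of \eqref{eq:final-potential} is also at most $\theta^T(E\setminus O_T)+Hr$. This proves \eqref{eq:final-potential}. Adding it to \eqref{eq:outside} and dividing by $\eps$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:penalty}
If all estimates are accurate, then the expected cost of Algorithm~\ref{alg:main} in the penalty model is at most $(1+15\eps)\Gamma$.
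\end{proposition}

\begin{proof}
Let $X$ be the sum of $y_p(\theta)$ over all raises, and let $Y$ be the sum of $y(\theta;F)$ over all lowerings. Each term is evaluated just before its operation. By Lemma~\ref{lem:properties}(ii),
\begin{equation}\label{eq:Y}
Y\le(1+2\eps)\Lambda.
\end{equation}
Summing the changes in $G$ given by Lemma~\ref{lem:moves} yields
\[
(1-e^{-\eps})X\le G(\theta^T)-G(0)+(e^\eps-1)Y.
\]
We divide by $1-e^{-\eps}=e^{-\eps}(e^\eps-1)\ge\eps e^{-\eps}$ and apply \eqref{eq:Y} and Lemma~\ref{lem:benchmark}:
\begin{equation}\label{eq:X}
X\le e^\eps\Bigl(\frac{G(\theta^T)-G(0)}\eps+Y\Bigr)\le e^\eps(1+2\eps)\Gamma.
\end{equation}

Call a request \emph{active} if a raise or a lowering occurs while it is processed. There are at most $\Lambda$ lowerings, and each decreases $\theta(E)$ by at most $\eps m$. Each raise increases $\theta(E)$ by $\eps$, and $\theta^T(E)\le mH$. Thus there are at most $m\Lambda+mH/\eps\le2m\Gamma$ raises, and at most $3m\Gamma$ active requests.

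Between requests, the rank invariant holds by Lemma~\ref{lem:properties}(iii); initially it holds because no page is in use. By Lemma~\ref{lem:saturated} and \eqref{eq:AB}, at these times
\begin{equation}\label{eq:close}
Z(\theta)\subseteq A(\theta)
\qquad\text{and}\qquad
\E\,|A(\theta)\setminus B(\theta)|=\E\,|B(\theta)\setminus A(\theta)|\le\eps/m.
\end{equation}
A request for a saturated page therefore incurs no penalty, and an inactive request costs nothing. A request for an unsaturated page $p$ causes a raise, and it incurs a penalty with probability at most $y_p(\theta)+\eps/m$. If an active request changes the scores from $\theta$ to $\theta'$, then its expected movement cost is at most $\E\,|B(\theta')\setminus B(\theta)|+2\eps/m$, by \eqref{eq:close} and the triangle inequality. By Lemma~\ref{lem:moves}, the expected movement of $B(\theta)$ over the entire run is at most $\eps X+(e^\eps-1)Y$. Altogether, the expected cost is at most
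\begin{equation}\label{eq:total}
(1+\eps)X+(e^\eps-1)Y+\frac{3\eps}m\cdot3m\Gamma.
\end{equation}
For $\eps\le1/10$, we have $(1+\eps)e^\eps(1+2\eps)\le1+4.6\eps$ and $(e^\eps-1)(1+2\eps)\le1.3\eps$. Both follow from convexity and their values at $\eps=0$ and $\eps=1/10$. Substituting \eqref{eq:Y}, \eqref{eq:X}, and $\Lambda\le\Gamma$ into \eqref{eq:total} proves the proposition.
\end{proof}

We now return to Matroid Caching, where every request must be served. Run Algorithm~\ref{alg:main} with $\eps=1/10$ and exact estimates, and let $A_{t-1}$ be its basis before request $t$. If $p_t\in A_{t-1}$, use $C_t=A_{t-1}$. Otherwise, obtain $C_t$ from $A_{t-1}$ by exchanging $p_t$ for another page on its fundamental circuit. Such a page exists because $p_t$ is not a loop. The first cache costs $k$, and each exchange adds at most two to the movement cost. So $\ALG$ is at most $k$ plus twice the cost in the penalty model.

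Let $C_t^*$ be an optimal offline sequence of caches. Take any basis $O_0$, and for $t\ge1$ extend $C_t^*$ to a basis $O_t\subseteq C_t^*\cup O_{t-1}$. Then $\miss(O)=0$. Also $O_t\setminus O_{t-1}\subseteq C_t^*\setminus C_{t-1}^*$, so $\move(O)\le\OPT$. Hence $\Gamma\le10H(\OPT+k)$, and Proposition~\ref{prop:penalty} gives
\[
\E[\ALG]\le k+5\Gamma\le k+50H(\OPT+k)=O(\log k)\cdot(\OPT+k).
\]
This is the competitive guarantee of Theorem~\ref{thm:main}. The running time is addressed in Section~\ref{sec:efficient}.

\section{Saturation via a Random Test Set}
\label{sec:saturation}

This section proves Lemma~\ref{lem:saturated}. Fix $\theta$ as in its statement, and write $U$, $Z$, and $B$ for $U(\theta)$, $Z(\theta)$, and $B(\theta)$. For $z\ge0$, define
\[
S_z=\{e:\pi_e>z\}
\qquad\text{and}\qquad
\varphi(z)=\E[\nul(S_z)].
\]
A page of score zero has nonpositive priority, so $S_z\subseteq U$. The pages belong to $S_z$ independently, and $e$ is missing from $S_z$ with probability
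\[
q_e(z)=\min\{1,\exp(z-\theta_e)\}.
\]

The greedy algorithm scans $S_z$ first, so $B\cap S_z$ is a basis of $S_z$ and $|S_z\setminus B|=\nul(S_z)$. A page omitted from $B$ lies either outside $S_z$ or in $S_z\setminus B$. Consequently,
\begin{equation}\label{eq:split}
y(\theta;F)\le\sum_{e\in F}q_e(z)+\varphi(z)
\qquad\text{for every }F\subseteq U.
\end{equation}
It therefore suffices to show that $\varphi$ decreases quickly.

\begin{lemma}\label{lem:decay}
For every $z\ge0$, we have $\varphi(z)\le m\exp(-\eps z)$.
\end{lemma}

\begin{proof}
Combining \eqref{eq:split} with the rank invariant \eqref{eq:invariant-y} gives
\begin{equation}\label{eq:test}
\sum_{e\in F}q_e(z)\ge(1+\eps)\nul(F)-\varphi(z)
\qquad\text{for every }F\subseteq U.
\end{equation}
This is a deterministic inequality that holds for all $F$ simultaneously. We may thus apply it to a set that depends on $\xi$. Let
\[
F_z=\{e\in S_z: e\in\cl(S_z\setminus\{e\})\}
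\]
be the union of the circuits contained in $S_z$. The remaining pages of $S_z$ are coloops of $M|S_z$, so $\nul(F_z)=\nul(S_z)$. Substituting $F_z$ into \eqref{eq:test} and taking expectations, we obtain
\begin{equation}\label{eq:self-bound}
\sum_{e\in U}q_e(z)\,\Prb[e\in F_z]\ge(1+\eps)\varphi(z)-\varphi(z)=\eps\varphi(z).
\end{equation}

We compare the left side with the derivative of $\varphi$. By independence, $\varphi(z)$ is a multilinear polynomial in the probabilities $q_e(z)$. Adding $e$ to $S_z\setminus\{e\}$ increases the nullity by one if that set spans $e$, and by zero otherwise. The partial derivative of the polynomial with respect to $q_e$ is therefore $-\Prb[e\in\cl(S_z\setminus\{e\})]$. Moreover, $q_e'(z)=q_e(z)$ for $z<\theta_e$, and $q_e'(z)=0$ for $z>\theta_e$. So $\varphi$ is continuous, and for every $z>0$ that is not one of the scores,
\[
-\varphi'(z)
=\sum_{e:\,\theta_e>z}q_e(z)\,\Prb[e\in\cl(S_z\setminus\{e\})]
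\ge\sum_{e\in U}q_e(z)\,\Prb[e\in F_z].
\]
The inequality holds because $e\in F_z$ implies both $\theta_e>z$ and $e\in\cl(S_z\setminus\{e\})$. By \eqref{eq:self-bound}, $\varphi'(z)\le-\eps\varphi(z)$ at all but finitely many points. Hence $\varphi(z)\exp(\eps z)$ is nonincreasing. Since $\varphi(0)\le|U|\le m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:saturated}]
Apply \eqref{eq:split} with $F=Z$ and $z=H/2$. By Lemma~\ref{lem:decay} and \eqref{eq:H},
\[
\E\,|Z\setminus B|\le m\exp(-H/2)+m\exp(-\eps H/2)\le2m\exp(-\eps H/2)\le\eps/m.
\]
This is less than one, so $Z\subseteq B$ with positive probability. The set $Z$ does not depend on $\xi$, and it is therefore independent.
\end{proof}

\section{Polynomial Time via Supermodularity}
\label{sec:efficient}

Algorithm~\ref{alg:restore} must estimate $y(\theta)$ and search exponentially many sets. We work in the usual model in which drawing an exponential random variable, arithmetic operations, and independence queries take unit time.

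The search is handled by the uncrossing inequality. Since $\rk$ is submodular, $\nul$ is supermodular. The function $\hat y$ is additive over the elements of a set, so
\[
g(F)+g(F')\le g(F\cap F')+g(F\cup F')
\qquad\text{for all }F,F'\subseteq U(\theta).
\]
A submodular function given by a value oracle can be minimized with a polynomial number of evaluations and arithmetic operations~\cite{Schrijver}. Applying this to $-g$ finds a set of maximum violation.

To produce the $j$-th estimate of the run, draw
\[
s_j=\Bigl\lceil\frac{2m^2}{\eps^2}\ln(2m^2j^2)\Bigr\rceil
\]
fresh noise vectors and compute the greedy basis for each. Let $\hat y_e$ be the fraction of these bases that omit $e$. By Hoeffding's inequality, a given coordinate errs by more than $\eps/(2m)$ with probability at most $2\exp(-s_j\eps^2/(2m^2))\le1/(m^2j^2)$. There are at most $m$ coordinates. Thus, conditional on the past, the $j$-th estimate is inaccurate with probability at most $1/(mj^2)$.

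\begin{proposition}\label{prop:efficient}
With these estimates, the expected cost of Algorithm~\ref{alg:main} in the penalty model is at most $(1+16\eps)\Gamma$. The $t$-th request takes time polynomial in $n$, $1/\eps$, and $\log t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:properties}(i), each request uses at most $mH/\eps+1$ estimates, which gives the running time.

For the cost, condition on all estimates. Lemma~\ref{lem:properties}(i), Lemma~\ref{lem:benchmark}, and the bound on the number of active requests do not use accuracy. We examine the effect of one inaccurate estimate on the rest of the proof of Proposition~\ref{prop:penalty}.

If the estimate leads to a lowering, then $y(\theta;F)\le|F|\le m$. So the bound \eqref{eq:Y} increases by at most $m$, the bound \eqref{eq:X} by at most $e^\eps m$, and \eqref{eq:total} by at most $2m$.

If the estimate ends a call to \textsc{Restore}, then \eqref{eq:close} may fail at the end of that request. This instance of \eqref{eq:close} is used for the movement costs of that request and the next, and for the penalty of the next request. The next request ends with a new estimate. Any two bases differ in at most $k$ pages, so the bound increases by at most $2k+1\le2m$.

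The expected number of inaccurate estimates is at most $\sum_{j\ge1}1/(mj^2)\le2/m$. They therefore add at most $4\le H\le\eps\Gamma$ to the expected cost.
\end{proof}

Using Proposition~\ref{prop:efficient} in place of Proposition~\ref{prop:penalty} at the end of Section~\ref{sec:guarantee} changes only the constant. This completes the proof of Theorem~\ref{thm:main}.

\section{Multistage Matroid Maintenance}
\label{sec:mmm}

\paragraph{The model.}
Let $N$ be a known matroid of rank $r$ on a set $E$ of $n$ elements, where $1\le r<n$, and put $k=n-r$. In round $t$, the algorithm sees costs $c_t\in[0,\infty]^E$ and then chooses a basis $D_t$ of $N$. We assume that some basis has finite cost in each round. With $D_0=\emptyset$, the cost of a sequence $D$ is the sum of
\[
\hold(D)=\sum_tc_t(D_t)
\qquad\text{and}\qquad
\acq(D)=\sum_t|D_t\setminus D_{t-1}|.
\]
The costs are fixed before the algorithm draws its randomness. For graphic matroids, this is the problem of maintaining a cheap spanning tree while paying for every edge that is inserted.

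\begin{theorem}\label{thm:mmm}
For every $\delta\in(0,1]$, there is a randomized online algorithm whose bases $D$ satisfy, for every sequence of bases $D^*$,
\[
\E[\hold(D)+\acq(D)]\le(1+\delta)\hold(D^*)+O\Bigl(\frac1{\delta^2}\log\frac{k+1}\delta\Bigr)\acq(D^*).
\]
Round $t$ takes time polynomial in $n$, $1/\delta$, and $\log t$. In particular, the problem has an $O(\log(n-r+1))$-competitive algorithm with no additive term.
\end{theorem}

The ratio is optimal up to a constant factor for all $r$ and $k$. Take the uniform matroid of rank one on $k+1$ elements, and give one element infinite cost in each round. Regarding the chosen element as the page left out of the cache, we obtain paging with $k+1$ pages, to which the $\Omega(\log k)$ lower bound of~\cite{Fiat} applies. Adding $r-1$ coloops of zero holding cost gives rank $r$.

\subsection{From Costs to Requests}

Let $M$ be the dual of $N$. It has rank $k$, and its bases are the complements of the bases of $N$. Thus holding an element in $N$ corresponds to leaving it out of the cache. Any two bases of $N$ differ in at most $k$ elements. We run Algorithm~\ref{alg:main} on $M$ with $\eps=\delta/16$ and the estimates of Section~\ref{sec:efficient}. We split each cost vector into small pieces, as is customary for task systems~\cite{BLS}, and turn the pieces into random requests.

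Let $c_t^*$ be the minimum cost of a basis in round $t$, and put
\[
L=\frac{2k}\eps+2k,
\qquad
Q=\lceil nL\rceil,
\qquad
\hat c_t(e)=\min\{c_t(e),L\}.
\]
A round is \emph{heavy} if $c_t^*\ge2k/\eps$, and \emph{light} otherwise. In each round we first define a \emph{nominal} basis $\tilde D_t$ of $N$.

In a heavy round we issue no requests, and $\tilde D_t$ is the complement of the basis currently held by Algorithm~\ref{alg:main}. A light round consists of $Q$ steps. In each step, independently, we request page $e$ with probability $\hat c_t(e)/Q$, and we request nothing with the remaining probability. This is possible because $\hat c_t(E)\le Q$. Let $A_{t,j}$ be the basis held just before step $j$. We draw $j$ uniformly from $\{1,\dots,Q\}$ and set $\tilde D_t=E\setminus A_{t,j}$.

If the round is heavy, or if $\tilde D_t$ contains an element with $c_t(e)>L$, we let $D_t$ be a minimum-cost basis and call the round a \emph{detour}. Otherwise we set $D_t=\tilde D_t$.

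\subsection{The \texorpdfstring{$O(\log(n-r+1))$}{O(log(n-r+1))} Guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:mmm}]
The complements of the nominal bases are bases held by Algorithm~\ref{alg:main}, listed in chronological order. By the triangle inequality, $\acq(D)$ is at most $r$, plus the movement cost of that algorithm, plus $2k$ for each detour.

We charge the amount $2k$ to the round of the detour, together with the holding cost of that round. A heavy round is then charged
\[
c_t^*+2k\le(1+\eps)c_t^*\le(1+\eps)c_t(D_t^*).
\]
A light round with a detour is charged $c_t^*+2k\le L\le\hat c_t(\tilde D_t)$. Any other light round is charged exactly $\hat c_t(\tilde D_t)$. The request in step $j$ is independent of $A_{t,j}$, so
\[
\E[\hat c_t(\tilde D_t)]=\sum_{j=1}^Q\E\Bigl[\frac{\hat c_t(E\setminus A_{t,j})}Q\Bigr]
\]
is the expected penalty paid by Algorithm~\ref{alg:main} during round $t$. Writing $P$ for the total cost of that algorithm in the penalty model, we conclude that
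\begin{equation}\label{eq:reduction}
\E[\hold(D)+\acq(D)]\le r+(1+\eps)\sum_{t\text{ heavy}}c_t(D_t^*)+\E[P].
\end{equation}

The requests are generated independently of the randomness of Algorithm~\ref{alg:main}. We may therefore condition on them and apply Proposition~\ref{prop:efficient}. Let $O$ start at $E\setminus D_1^*$ and equal $E\setminus D_t^*$ for the requests of round $t$. Then
\[
\E[\miss(O)]=\sum_{t\text{ light}}\hat c_t(D_t^*)\le\sum_{t\text{ light}}c_t(D_t^*).
\]
The first basis of $D^*$ costs $r$ to acquire, so $\move(O)\le\acq(D^*)-r$. Since $\rho\le r$, this gives
\[
\E[P]\le(1+16\eps)\Bigl(\sum_{t\text{ light}}c_t(D_t^*)+\frac H\eps\acq(D^*)\Bigr).
\]
Substituting into \eqref{eq:reduction} and using $r\le\acq(D^*)$, we obtain
\[
\E[\hold(D)+\acq(D)]\le(1+\delta)\hold(D^*)+\Bigl(1+\frac{2H}\eps\Bigr)\acq(D^*).
\]
By \eqref{eq:H}, $H/\eps=O(\delta^{-2}\log((k+1)/\delta))$. Each round issues $O(nk/\delta)$ requests, and an independence query for $M$ can be answered with $O(n)$ queries for $N$. The running time follows from Proposition~\ref{prop:efficient}.
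\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:mmm} concern unit fetching and acquisition costs. If these costs lie in $[1,a]$, treating them as unit costs loses a factor of at most $a$. For unrestricted acquisition costs, the hardness result of~\cite{GTW} rules out a single logarithm for efficient algorithms, under its complexity assumption.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABHM}
H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal.
On the strong matroid secretary conjecture and beyond.
arXiv:2609.19118, 2026.

\bibitem{Abernethy}
J.~Abernethy, C.~Lee, A.~Sinha, and A.~Tewari.
Online linear optimization via smoothing.
In \emph{COLT}, 2014.

\bibitem{BDLSV}
K.~B\'erczi, S.~Dughmi, V.~Livanos, J.~A. Soto, and V.~Verdugo.
The strong secretary conjecture is true for linear matroids.
arXiv:2609.20797, 2026.

\bibitem{BBK}
A.~Blum, C.~Burch, and A.~Kalai.
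Finely-competitive paging.
In \emph{FOCS}, 1999.

\bibitem{BLS}
A.~Borodin, N.~Linial, and M.~E. Saks.
An optimal on-line algorithm for metrical task system.
\emph{Journal of the ACM}, 39(4), 1992.

\bibitem{Brehob}
M.~Brehob, R.~Enbody, E.~Torng, and S.~Wagner.
On-line restricted caching.
\emph{Journal of Scheduling}, 6(2), 2003.

\bibitem{BCN}
N.~Buchbinder, S.~Chen, and J.~Naor.
Competitive algorithms for restricted caching and matroid caching.
In \emph{ESA}, 2014.

\bibitem{BCNS}
N.~Buchbinder, S.~Chen, J.~Naor, and O.~Shamir.
Unified algorithms for online learning and competitive analysis.
\emph{Mathematics of Operations Research}, 41(2), 2016.

\bibitem{Fiat}
A.~Fiat, R.~M. Karp, M.~Luby, L.~A. McGeoch, D.~D. Sleator, and N.~E. Young.
Competitive paging algorithms.
\emph{Journal of Algorithms}, 12(4), 1991.

\bibitem{GTW}
A.~Gupta, K.~Talwar, and U.~Wieder.
Changing bases: Multistage optimization for matroids and matchings.
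In \emph{ICALP}, 2014.

\bibitem{KalaiVempala}
A.~Kalai and S.~Vempala.
Efficient algorithms for online decision problems.
\emph{Journal of Computer and System Sciences}, 71(3), 2005.

\bibitem{Karger}
D.~R. Karger.
Random sampling and greedy sparsification for matroid optimization problems.
\emph{Mathematical Programming}, 82, 1998.

\bibitem{McGeochSleator}
L.~A. McGeoch and D.~D. Sleator.
A strongly competitive randomized paging algorithm.
\emph{Algorithmica}, 6, 1991.

\bibitem{MendelSeiden}
M.~Mendel and S.~S. Seiden.
Online companion caching.
\emph{Theoretical Computer Science}, 324, 2004.

\bibitem{Schrijver}
A.~Schrijver.
A combinatorial algorithm minimizing submodular functions in strongly polynomial time.
\emph{Journal of Combinatorial Theory, Series B}, 80(2), 2000.

\bibitem{SleatorTarjan}
D.~D. Sleator and R.~E. Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Communications of the ACM}, 28(2), 1985.

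\bibitem{Young}
N.~E. Young.
On-line file caching.
\emph{Algorithmica}, 33(3), 2002.

\end{thebibliography}

\end{document}
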